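\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\hh}{\widehat{h}}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[A two-sided Lefschetz theorem]{A two-sided Lefschetz hyperplane theorem for Mori dream spaces}
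\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jow proved that smooth ample divisors in a smooth Mori dream space of dimension $\ge 4$ with small unstable locus are Mori dream spaces. We show that his condition is equivalent to the vanishing of the asymptotic cohomological function $\hh^1$, and we prove a Lefschetz theorem for all smooth projective varieties $X$ of dimension $\ge4$ with $\hh^1\equiv 0$. Every smooth ample divisor $Y$ has the same nef, movable and pseudo-effective cones as $X$, and the same Mori chambers when $X$ is a Mori dream space. If $Y-K_X$ is nef, then the section rings of $Y$ are integral over those of $X$, so $X$ is a Mori dream space if and only if $Y$ is. The coefficient of $K_X$ is optimal. We also construct weak Fano manifolds in which no smooth ample divisor is a Mori dream space.
\end{abstract}

\maketitle

\section*{Introduction}

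The aim of this paper is to extend Jow's Lefschetz theorem \cite{Jow} to varieties which are not assumed to be Mori dream spaces, and to show that it can be read in both directions. All our results concern arbitrary smooth ample divisors: no generality is assumed. We work over $\CC$.

A smooth projective variety $X$ is a Mori dream space \cite{HK} when $H^1(X,\OO_X)=0$ and its Cox ring $R$ is finitely generated. Such an $X$ is a GIT quotient of $\Spec R$ by a torus, and its effective cone is divided into finitely many polyhedral Mori chambers. We write $u(X)$ for the codimension of the unstable locus in $\Spec R$. One always has $u(X)\ge2$, and $X$ is said to have \emph{small unstable locus} if $u(X)\ge 3$. Jow's theorem states that if $\dim X\ge4$ and $u(X)\ge3$, then a smooth ample divisor $Y\subset X$ is a Mori dream space with the same nef cone as $X$, and each Mori chamber of $Y$ is a union of Mori chambers of $X$.

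This leaves open whether chambers really merge or disappear on $Y$, and whether anything can be inferred about $X$ from $Y$. For the first question we use a term of Lozano Huerta and Massarenti (\cite{LHM}; see also \cite[\S3]{Wan}).

\begin{definition}
Two Mori dream spaces $Y\subset X$ are \emph{birational twins} if restriction is an isomorphism $\Pic(X)\to\Pic(Y)$ which identifies their nef, movable and effective cones and their Mori chambers.
\end{definition}

We begin with two consequences of the main theorem, one for each question.

\begin{corollary}\label{c:down}
Let $X$ be a smooth Mori dream space of dimension $\ge4$ with small unstable locus. Then every smooth ample divisor of $X$ is a birational twin of $X$.
\end{corollary}

\begin{corollary}\label{c:up}
Let $X$ be any smooth projective variety of dimension $\ge 4$, and let $Y\subset X$ be a smooth ample divisor. Suppose that $Y$ is a Mori dream space with small unstable locus. Then the nef, closed movable and pseudo-effective cones of $X$ equal those of $Y$, and so are rational polyhedral. If moreover $Y-K_X$ is nef, then $X$ is a Mori dream space, it is a birational twin of $Y$, and $u(X)=u(Y)+1$.
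\end{corollary}

\begin{remark}
Hausen \cite{Hau}, Artebani--Laface \cite{AL} and Herrera--Laface--Ugaglia \cite{HLU} describe Cox rings of subvarieties in terms of a finitely generated ambient Cox ring, allowing singularities. Wang \cite[Theorem~1.1]{Wan} obtained the conclusion of Corollary~\ref{c:down} when all extremal contractions of $X$ are of fiber type with relative dimension $\ge2$; there is then a single chamber. Without some hypothesis, even the nef cones of $X$ and $Y$ can differ \cite{HLW}.
\end{remark}

To go from $Y$ to $X$ we need a form of Jow's condition which makes sense before finite generation is known. It is provided by K\"uronya's function \cite{Kur}
\[
 \hh^1(X,L)=\limsup_{m\to\infty}\frac{h^1(X,mL)}{m^n/n!},\qquad n=\dim X,
\]
which is homogeneous of degree $n$ and depends only on the numerical class of the line bundle $L$. We write $R(X,L)=\bigoplus_{m\ge0}H^0(X,mL)$. The following theorem is proved in Section~\ref{s:ThmPf}.

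\begin{theorem}\label{t:main}
Let $X$ be a smooth projective variety of dimension $\ge4$ such that
\begin{equation}\label{e:dag}
 \hh^1(X,L)=0\quad\text{for every line bundle $L$ on $X$.}\tag{$\dagger$}
\end{equation}
Let $Y\subset X$ be any smooth ample divisor.
\begin{enumerate}[\upshape (a)]
 \item Restriction identifies the nef, closed movable and pseudo-effective cones of $X$ with those of $Y$.
 \item If $X$ is a Mori dream space, then $Y$ is a birational twin of $X$.
 \item If $Y-K_X$ is nef, then $R(Y,L|_Y)$ is integral over $R(X,L)$ for every line bundle $L$ on $X$, and $X$ is a Mori dream space if and only if $Y$ is.
\end{enumerate}
\end{theorem}

The next two propositions are proved in Section~\ref{s:PropPf}. The first shows that Theorem~\ref{t:main} contains Jow's theorem and yields the two corollaries. It also shows that \eqref{e:dag} is necessary for the integrality in (c).

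\begin{proposition}\label{p:cond}
Let $X$ be a smooth projective variety of dimension $\ge2$, and let $Y\subset X$ be a smooth ample divisor.
\begin{enumerate}[\upshape (a)]
 \item If $X$ is a Mori dream space, then $X$ satisfies \eqref{e:dag} if and only if it has small unstable locus.
 \item If $Y$ satisfies \eqref{e:dag}, then so does $X$.
 \item If $R(Y,L|_Y)$ is integral over $R(X,L)$ for all $L$, then $X$ satisfies \eqref{e:dag}.
\end{enumerate}
\end{proposition}

\begin{example}
Condition \eqref{e:dag} is not confined to Mori dream spaces. Let $X=A\times A$, where $A$ is an abelian variety of dimension $g\ge2$ with $\operatorname{End}(A)=\ZZ$. Nondegenerate line bundles on $X$ have index $0$, $g$ or $2g$, so \eqref{e:dag} holds. Hence every smooth ample divisor of $X$ has the same round nef cone as $X$. Since $K_X=0$, the integrality in (c) holds for all of them.
\end{example}

\begin{proposition}\label{p:sharp}
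\mbox{}
\begin{enumerate}[\upshape (a)]
 \item For every $0\le\lambda<1$ there are a smooth projective sixfold $X$ satisfying \eqref{e:dag} and a smooth ample divisor $Y\subset X$ with $Y-\lambda K_X$ ample, such that $Y$ is a Mori dream space with small unstable locus but $X$ is not a Mori dream space.
 \item In every dimension $n\ge4$ there is a weak Fano manifold, hence a smooth Mori dream space, in which no smooth ample divisor is a Mori dream space.
\end{enumerate}
\end{proposition}

\begin{remark}
By (a), the hypothesis ``$Y-\lambda K_X$ is nef'' suffices in Theorem~\ref{t:main}(c) and Corollary~\ref{c:up} for $\lambda=1$ and for no smaller $\lambda\ge0$. Part (b) should be compared with $\PP^1\times\PP^n$. There a very general hypersurface of large bidegree is not a Mori dream space \cite{Ott}, but special smooth ones are \cite{PIS}. In general, without \eqref{e:dag}, no choice of the divisor helps.
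\end{remark}

\begin{remark}
The integrality comes from a quadratic equation, which we find by applying Nadel vanishing on a $\PP^1$-bundle over $X$. A classical instance is the theta divisor $\{\theta=0\}$, on which $\partial\theta$ is a section whose square extends as $(\partial\theta)^2-\theta\,\partial^2\theta$. The argument was suggested by the way test elements kill phantom extensions in tight closure theory \cite{HH}, and by Brenner's use of projective bundles in that theory \cite{Bre}. The statement on nef cones in Theorem~\ref{t:main}(a) can also be deduced from the ampleness criterion of de~Fernex, K\"uronya and Lazarsfeld \cite{dFKL}.
\end{remark}

\section{Vanishing and extension theorems}\label{s:ext}

In this section $X$ is a smooth projective variety of dimension $n\ge 2$ satisfying \eqref{e:dag}. We write line bundles additively and often omit pullbacks. Projective bundles parametrize quotients, and $\BB(D)$ is the stable base locus of a $\QQ$-divisor $D$. Besides the standard theory of multiplier ideals \cite[Chapter~9]{Laz}, we use the following two results.

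\begin{thm}\label{t:cited}
Let $P$ be a smooth projective variety.
\begin{enumerate}[\upshape (a)]
 \item Let $D$ be a big $\QQ$-divisor and $\Sigma$ a prime divisor. Suppose that $\Sigma$ appears with arbitrarily small coefficient in effective $\QQ$-divisors $\QQ$-linearly equivalent to $D$. Then $\Sigma\not\subset\BB(D+A)$ for every ample $\QQ$-divisor $A$.
 \item Let $D$ be a pseudo-effective divisor such that $h^0(P,mD+A)$ is bounded in $m\ge0$ for every ample divisor $A$. Then $D$ is numerically equivalent to an effective $\RR$-divisor $N_\sigma(D)$, whose support lies in $\BB(D+A)$ for every sufficiently small ample $\QQ$-divisor $A$.
\end{enumerate}
\end{thm}

\begin{proof}
See \cite[Proposition~2.8]{ELMNP} for (a), and \cite[III.1 and V.1.11--1.12]{Nak} for (b).
\end{proof}

\begin{lemma}\label{l:uniform}
Let $L$ range over the integral combinations of finitely many fixed line bundles, and let $|L|$ be the norm of the coefficient vector. Then $h^1(X,L)=o(|L|^n)$.
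\end{lemma}

\begin{proof}
On a fixed closed subscheme $Z\subset X$ one has the standard bound $h^i(Z,L)=O(|L|^{\dim Z})$; see \cite{Kur}. Write each of the fixed line bundles as a difference of very ample divisors. The restriction sequences for these divisors give a constant $C$ such that
\[
 |h^1(X,L)-h^1(X,L')|\le C\,|L-L'|\,(1+|L|+|L'|)^{n-1}.
\]
Given $\varepsilon>0$, there are finitely many $L_\alpha$ such that every $L$ of large norm is within $\varepsilon|L|$ of a positive multiple of some $L_\alpha$. Now apply \eqref{e:dag} to the $L_\alpha$.
\end{proof}

\begin{notation}\label{n:P}
Let $M$ be a line bundle on $X$. A class $\eta\in H^1(X,M)$ defines an extension
\[
 0\to M\to E\to\OO_X\to0 .
\]
Let $p\colon P=\PP(E)\to X$ be the projection, $\xi=\OO_P(1)$, and $\Sigma\cong X$ the section defined by $E\to\OO_X$. Then
\[
 \xi|_\Sigma=0,\qquad \Sigma\sim\xi-M,\qquad K_P+\Sigma\sim K_X-\xi ,
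\]
and $P\setminus\Sigma\to X$ is the affine bundle of splittings of the extension. We fix a very ample divisor $H$ on $X$ such that $\xi+H$ is ample on $P$.
\end{notation}

\begin{lemma}\label{l:key}
Let $B$ be a big $\QQ$-divisor on $X$ and $c>0$ a rational number. Then $c\xi+B$ is big and $\Sigma\not\subset\BB(c\xi+B)$.
\end{lemma}

\begin{proof}
We first show that $D=c\xi+B$ satisfies the hypotheses of Theorem~\ref{t:cited}(a). After scaling, we may assume that $c$ and $B$ are integral and that $B-H$ and $B+M$ are effective. The bundle $p_*\OO_P(mD)=\Sym^{cm}E\otimes\OO_X(mB)$ is filtered by the subbundles $F^i=p_*\OO_P(mD-i\Sigma)$, with
\[
 F^i/F^{i+1}=\OO_X(iM+mB),\qquad 0\le i\le cm .
\]
Fix $0<\delta\le\frac12$ and put $j=\lfloor\delta m\rfloor$. The long exact sequences give
\begin{align*}
 h^0(F^0)-h^0(F^j)&\ge h^0(F^0/F^j)-h^1(F^j)\\
 &\ge\sum_{i=0}^{j-1}h^0(X,iM+mB)-\sum_{i=0}^{cm}h^1(X,iM+mB).
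\end{align*}
Since $iM+mB=i(B+M)+(m-i)B$, each term of the first sum is at least $h^0(X,\lfloor m/2\rfloor H)$. So this sum grows like a positive multiple of $m^{n+1}$. The second sum is $o(m^{n+1})$ by Lemma~\ref{l:uniform}. Hence $D$ is big, and for $m\gg0$ some section of $mD$ vanishes to order less than $\delta m$ along $\Sigma$, as required.

Now choose a rational $0<t<c$ such that $B-tH$ is big. Apply the above to $(c-t)\xi+(B-tH)$, and use Theorem~\ref{t:cited}(a) with $A=t(\xi+H)$.
\end{proof}

\begin{thm}\label{t:vanish}
If $M$ is not pseudo-effective, then $H^1(X,M)=0$.
\end{thm}

\begin{proof}
Let $\eta\in H^1(X,M)$ and use Notation~\ref{n:P}. By Lemma~\ref{l:key}, $\xi$ is pseudo-effective. For fixed $j>0$ and all $m\geq 0$,
\[
 h^0(P,m\xi+j(\xi+H))\le\sum_{i\ge0}h^0(X,iM+jH).
\]
The right-hand side is finite because $M$ is not pseudo-effective. So Theorem~\ref{t:cited}(b) gives $\xi\equiv N_\sigma(\xi)$. By Lemma~\ref{l:key}, $\Sigma$ is not a component of $N_\sigma(\xi)$. The restriction of $N_\sigma(\xi)$ to $\Sigma$ is thus effective and numerically trivial, so $N_\sigma(\xi)$ is disjoint from $\Sigma$.

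Since $\xi\not\equiv0$, we have found a prime divisor of $P$ inside the affine bundle $P\setminus\Sigma$. Its normalization $X'$ is finite and surjective over $X$, and the extension splits on $X'$. The trace splits the inclusion of $\OO_X$ in the direct image of $\OO_{X'}$, so $\eta=0$.
\end{proof}

\begin{thm}\label{t:ext}
In Notation~\ref{n:P}, let $A$ be a line bundle on $X$. Suppose either that $A$ is ample, or that $A$ is nef and $M$ is big. Then for every $k\ge1$ the map
\[
 H^0\bigl(X,\Sym^kE\otimes\OO_X(K_X+A)\bigr)\to H^0(X,K_X+A)
\]
is surjective.
\end{thm}

\begin{proof}
We can find a rational number $0\le\delta<1$ and a big $\QQ$-divisor $B$ such that
\[
 B\cdot H^{n-1}<1\qquad\text{and}\qquad A+\delta M-B\ \text{ is ample.}
\]
In the first case take $\delta=0$ and $B=\varepsilon H$ with $\varepsilon$ small. In the second take $B=\delta M-\varepsilon H$ with $0<\varepsilon\ll\delta\ll1$. Choose a rational $0<t<1$ such that $t\xi+A+\delta M-B$ is ample on $P$.

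By Lemma~\ref{l:key} there is an effective $\QQ$-divisor $D\sim_\QQ(k+1-\delta-t)\xi+B$ whose support does not contain $\Sigma$. As $D|_\Sigma\equiv B$, the multiplicity of $D|_\Sigma$ at any point is at most $B\cdot H^{n-1}<1$, so $(\Sigma,D|_\Sigma)$ is klt. By inversion of adjunction \cite[Theorem~5.50]{KM}, the multiplier ideal $\JJ=\JJ(P,\delta\Sigma+D)$ is trivial near $\Sigma$. Put $N=k\xi+K_X+A$. We have an exact sequence
\[
 0\to\JJ\otimes\OO_P(N-\Sigma)\to\JJ\otimes\OO_P(N)\to\OO_\Sigma(K_X+A)\to0 .
\]
The class
\[
 (N-\Sigma)-K_P-(\delta\Sigma+D)\equiv t\xi+A+\delta M-B
\]
is ample, so $H^1$ of the first sheaf is zero by Nadel vanishing. Hence $H^0(P,N)\to H^0(\Sigma,K_X+A)$ is surjective, which is the assertion.
\end{proof}

\begin{prop}\label{p:lift}
Let $F\subset X$ be an effective divisor, $L$ a line bundle on $X$, and $s\in H^0(F,L|_F)$.
\begin{enumerate}[\upshape (a)]
 \item If $A$ is ample and $g\in H^0(X,K_X+A)$, then $gs$ extends to $X$.
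 \item If $F$ is ample and $L$ is not big, then $s$ extends to $X$.
 \item If $F-K_X$ is nef and $L-F$ is big, there are $r_1\in H^0(X,L)$ and $r_2\in H^0(X,2L)$ such that $s^2-r_1s+r_2=0$ on $F$.
 \item If $F$ is ample and $F-K_X$ is nef, then $R(F,L|_F)$ is integral over $R(X,L)$.
\end{enumerate}
\end{prop}

\begin{proof}
The obstruction to extending $s$ is a class $\eta\in H^1(X,L-F)$. Theorem~\ref{t:ext} with $k=1$ says that $g\eta=0$, which gives (a). In (b) the class $L-F$ is not pseudo-effective, so $\eta=0$ by Theorem~\ref{t:vanish}.

For (c), let $f$ be the equation of $F$ and consider the subsheaf
\[
 E=\{(a,b)\in L\oplus\OO_X\colon a|_F=bs\}.
\]
Locally, let $x$ generate $L$, let $y$ be the generator $1$ of $\OO_X$, and let $\tilde sx$ be a lift of $s$. Then $E$ has the basis $fx$, $\tilde sx+y$, so it is an extension of $\OO_X$ by $M=L-F$. By Theorem~\ref{t:ext} with $k=2$ and $A=F-K_X$, the section $f$ lifts to a section $q$ of $\Sym^2E\otimes\OO_X(F)$. Locally there are functions $\alpha,\beta$ with
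\begin{align*}
 q&=\alpha(fx)^2+\beta(fx)(\tilde sx+y)+f(\tilde sx+y)^2\\
  &=f\bigl[\,y^2+(\beta+2\tilde s)\,xy+(\alpha f+\beta\tilde s+\tilde s^2)\,x^2\bigr].
\end{align*}
Thus $q/f$ is a global section $(1,r_1,r_2)$ of $\Sym^2(L\oplus\OO_X)=\OO_X\oplus L\oplus 2L$. On $F$ we have $r_1=\beta+2s$ and $r_2=\beta s+s^2$, whence $s^2-r_1s+r_2=0$.

For (d), let $s\in H^0(F,jL|_F)$ with $j\geq 0$. If $jL$ is not big, apply (b). Otherwise apply (c) to $s^m$, where $m$ is so large that $mjL-F$ is big.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:ThmPf}

We first fix notation for Cox rings; see \cite[\S2]{HK} and \cite[\S1.6]{ADHL}.

\begin{notation}\label{n:Cox}
Let $X$ be smooth and projective with $H^1(X,\OO_X)=0$ and $\dim X\ge2$. Let $Y$ be a smooth ample divisor with equation $f$. Choose a free subgroup $\Lambda\subset\Pic(X)$ of finite index containing the class of $Y$, and put
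\[
 R=\bigoplus_{L\in\Lambda}H^0(X,L),\qquad R_Y=\bigoplus_{L\in\Lambda}H^0(Y,L|_Y)\ \supset\ R/fR .
\]
Let $T$ be the torus with character group $\Lambda$. Then $R$ and $R_Y$ are the rings of functions on smooth quasi-affine $T$-torsors $\widehat X\to X$ and $\widehat Y\to Y$, and they are normal domains.

If $R$ is finitely generated, then $\widehat X$ is open in $V=\Spec R$, and its complement $Z$ is the unstable locus. Its codimension $u(X)$ does not depend on $\Lambda$. The hypersurface $W=\Spec R/fR$ is integral, it contains $Z$ because $Y$ is ample, and $W\setminus Z=\widehat Y$. Likewise, if $R_Y$ is finitely generated, then $\widehat Y$ is open in $\Spec R_Y$ with complement of codimension $\ge2$. Consequently, for finitely generated $R$,
\begin{equation}\label{e:norm}
 R_Y\text{ is integral over }R/fR\iff u(X)\ge3 .
\end{equation}
Indeed, each side says that $\Spec R_Y$ is the normalization of $W$. In that case the complement of $\widehat Y$ in $\Spec R_Y$ has codimension $u(X)-1$.
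\end{notation}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By the Lefschetz hyperplane theorem, restriction identifies the groups $\Pic$, $N^1$ and $H^1(\OO)$ of $X$ with those of $Y$. Let $f$ be the equation of $Y$.

(a) Fix a very ample $H$ such that $H-K_X$ is ample. By Proposition~\ref{p:lift}(a), the base loci satisfy
\begin{equation}\label{e:Bs}
 \operatorname{Bs}(mL+H)\cap F\subset\operatorname{Bs}(mL|_F)
\end{equation}
for every line bundle $L$, every $m$, and every effective divisor $F\subset X$.

\emph{Nef cones.} If $L|_Y$ is ample, then for $m\gg0$ the base locus of $mL+H$ misses $Y$ by \eqref{e:Bs}, so it is finite. Hence $mL+H$ is nef for $m\gg 0$, and so is $L$. The opposite inclusion is clear.

\emph{Pseudo-effective cones.} If $L|_Y$ is effective, then $mL+H$ is effective for all $m>0$ by \eqref{e:Bs}, so $L$ is pseudo-effective. Conversely, an effective divisor on $X$ has the form $D+jY$ with $j\ge0$ and $D$ effective and not containing $Y$. Its restriction to $Y$ therefore has an effective multiple.

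\emph{Movable cones.} Suppose that $L|_Y$ has no fixed divisor. Every prime divisor of $X$ meets $Y$ in a set of codimension $\le1$ in $Y$. So by \eqref{e:Bs}, $mL+H$ has no fixed divisor for any $m>0$, and $L$ lies in the closed movable cone of $X$.

Conversely, suppose that $L$ has no fixed divisor on $X$, and let $G\subset Y$ be a prime divisor. It suffices to show that $G\not\subset\BB((L+\frac1mH)|_Y)$ for all $m\gg0$, since the same then holds for all $m>0$. If $G$ is big, it is $\QQ$-linearly equivalent to an effective $\QQ$-divisor not containing $G$. Since $L|_Y$ has an effective multiple, we get $G\not\subset\BB(L|_Y)$.

Assume that $G$ is not big. Then $\OO_Y(G)$ is the restriction of a line bundle on $X$, which is not big since the pseudo-effective cones agree. By Proposition~\ref{p:lift}(b) there is an effective divisor $F\subset X$ with $F\cap Y=G$ as schemes. Each component of $F$ meets $Y$, so $F$ is prime. Choose $t\in H^0(X,L)$ with $t|_F\ne0$, and write $t|_F=f^at'$ with $a$ maximal. Since $f$ generates the ideal of $G$ in $F$, the section $t'$ does not vanish on $G$. For $m\gg0$ there is a section $h$ of $\OO_X(maY)$ not vanishing on $G$. Then $ht'^m$ is a section of $mL|_F$ not vanishing on $G$. By \eqref{e:Bs}, $G\not\subset\operatorname{Bs}(mL+H)$, as required.

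(b) We use Notation~\ref{n:Cox}. Applying Proposition~\ref{p:lift}(d) and \eqref{e:norm} to an auxiliary smooth ample divisor $Y'$ with $Y'-K_X$ nef, we get $u(X)\ge3$. Hence $\Spec R_Y$ is the normalization of $W$, and $Y$ is a Mori dream space. By \cite[Theorem~2.3]{HK}, the Mori chambers of $X$ and $Y$ are the GIT chambers of $V$ and $W$. As in \cite{Jow}, it follows that each chamber of $Y$ is a union of chambers of $X$. The effective cones agree by (a), so it remains to show that a chamber $C$ of $Y$ cannot contain two chambers of $X$.

For $v\in V$, let $\omega(v)\subset\Lambda_\QQ$ be the cone generated by the degrees of the homogeneous functions not vanishing at $v$. This cone is polyhedral, $v$ is $\nu$-semistable if and only if $\nu\in\omega(v)$, and each face of $\omega(v)$ is $\omega(v')$ for some $v'\in\overline{Tv}$ \cite[\S3.1]{ADHL}.

Suppose that $\nu_1,\nu_2$ are interior points of distinct chambers of $X$ inside $C$. After exchanging them if necessary, there is $v\in V$ with $\nu_1\in\omega(v)$ and $\nu_2\notin\omega(v)$. Let $\nu$ be the last point of the segment from $\nu_1$ to $\nu_2$ which lies in $\omega(v)$. It belongs to a face $\omega(v')$ which does not span $\Lambda_\QQ$. Then $v'$ has a stabilizer of positive dimension, so $v'\in Z\subset W$. This point of $W$ is $\nu$-semistable but not $\nu_2$-semistable. That is impossible, because both $\nu$ and $\nu_2$ are interior to $C$.

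(c) The integrality is Proposition~\ref{p:lift}(d), and one implication is (b). Suppose that $Y$ is a Mori dream space. Then $H^1(X,\OO_X)=0$, and $R_Y$ is finitely generated and integral over $R/fR$. By the Artin--Tate lemma, $R/fR$ is finitely generated. Induction on the degree $L\cdot Y^{\dim X-1}$ shows that $R$ is generated by $f$ and lifts of homogeneous generators of $R/fR$. So $X$ is a Mori dream space.
\end{proof}

\section{Proof of Propositions~\ref{p:cond} and \ref{p:sharp}}\label{s:PropPf}

\begin{proof}[Proof of Proposition~\ref{p:cond}]
Let $n=\dim X$.

(a) If \eqref{e:dag} holds, then $u(X)\ge3$ by Proposition~\ref{p:lift}(d) and \eqref{e:norm}, applied to a sufficiently ample smooth divisor. Conversely, suppose $u(X)\ge3$, and let $I\subset R$ be the ideal of $Z$. We have
\[
 \bigoplus_{L\in\Lambda}H^1(X,L)=H^1(\widehat X,\OO_{\widehat X})=H^2_I(R).
\]
Grothendieck's finiteness theorem \cite[Theorem~9.5.2]{BS} says that this $R$-module is finitely generated provided that
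\[
 \operatorname{depth}R_{\mathfrak p}+\operatorname{ht}\bigl((I+\mathfrak p)/\mathfrak p\bigr)\ge3\qquad\text{for all primes }\mathfrak p\not\supset I .
\]
Here $R_{\mathfrak p}$ is regular, so the left-hand side is $\operatorname{ht}(I+\mathfrak p)\ge u(X)\geq 3$. Being finitely generated and $I$-torsion, the module is killed by some power $f^j$. It is thus a quotient of a finite sum of shifts of $R/f^jR$. The piece of degree $L$ of $R/f^jR$ embeds in the sections of $L$ on the scheme $jY$, so it has dimension $O(|L|^{n-1})$. This gives \eqref{e:dag}.

(b) Given $L$, choose an integer $c>0$ such that $cY-L$ is ample. Then $H^1(X,m(L-cY))=0$ by Kodaira vanishing, so
\[
 h^1(X,mL)\le\sum_{j=0}^{mc-1}h^1\bigl(Y,(mL-jY)|_Y\bigr).
\]
Each term is $o(m^{n-1})$, uniformly in $j$, by Lemma~\ref{l:uniform} applied to $Y$.

(c) Let $L$ be ample. Put $Q_m=\bigoplus_{j\ge0}H^0(Y,(mL-jY)|_Y)$, and let $Q'_m\subset Q_m$ be the sum of the images of the restriction maps. Filtering by the order of vanishing along $Y$ shows that $\dim Q'_m=h^0(X,mL)$. The restriction sequences give
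\[
 h^1(X,mL-jY)\le h^1(X,mL)+\dim Q_m/Q'_m\qquad\text{for all }j\ge0 .
\]
Every line bundle has the form $L-cY$ with $L$ ample and $c\ge0$, so it suffices to prove that $\dim Q_m/Q'_m=o(m^n)$.

For $c\gg0$, the ring $Q=\bigoplus Q_m$ is the section ring of the big line bundle $L\otimes\OO(c)$ on the $n$-fold $\PP(\OO_Y\oplus\OO_Y(-Y))$. Let $v$ be its volume and let $\varepsilon>0$. By Fujita approximation, in the form \cite[Theorem~3.3]{LM}, there is $l>0$ such that the image of $\Sym^kQ_l$ in $Q_{kl}$ has dimension at least $(v-\varepsilon)(kl)^n/n!$ for $k\gg0$.

By hypothesis $Q$ is integral over $Q'=\bigoplus Q'_m$. The two rings have the same fraction field, since $Q'_m$ contains the summands $j=0,1$ of $Q_m$ for $m\gg0$. Choose a finitely generated graded subring $Q''\subset Q'$ with this fraction field over which $Q_l$ is integral. Then some nonzero homogeneous element, of degree $d$ say, multiplies $Q''[Q_l]$ into $Q''$. Hence
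\[
 (v-\varepsilon)(kl)^n/n!\le h^0(X,(kl+d)L)\qquad\text{for }k\gg0 .
\]
Letting $k\to\infty$ and $\varepsilon\to0$ gives $v\le(L^n)$, so $\dim Q_m/Q'_m=o(m^n)$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{c:down} and \ref{c:up}]
In both cases $X$ satisfies \eqref{e:dag} by Proposition~\ref{p:cond}(a) and (b), so Theorem~\ref{t:main} applies. The equality $u(X)=u(Y)+1$ was noted after \eqref{e:norm}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:sharp}(a)]
We will use the following standard fact twice. Let $X'\to X''$ be an abelian cover of smooth projective varieties, branched along a simple normal crossing divisor, whose group is generated by the inertia subgroups. Then
\begin{equation}\label{e:cover}
 H^i(X',\CC)=H^i(X'',\CC)\oplus\bigoplus_{\chi\ne1}H^i_c(U_\chi,\mathcal L_\chi).
\end{equation}
Here $\mathcal L_\chi$ is the rank one local system of the character $\chi$, and $U_\chi$ is the complement of the branch components around which it has nontrivial monodromy. If $U_\chi$ is affine, its summand vanishes for $i<\dim X''$.

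\emph{Step 1: the base.} Fix an integer $a\ge3$ and put $k=a^2$. Let $F$ be the variety of lines on a very general cubic fourfold, and $\Theta$ its Pl\"ucker polarization. This is a fourfold of Picard number one with $K_F=0$, $h^1(\OO_F)=0$ and $h^2(\OO_F)=1$ \cite{BD}. Let $B_0\in|\Theta|$ be smooth. By Kodaira vanishing and the restriction sequence, $H^1(B_0,j\Theta)=0$ for $j\ne1$, while $H^1(B_0,\Theta)$ is spanned by a class $\eta_0\neq0$.

Let $B\to B_0$ be the cyclic cover obtained by taking a $k$-th root $w$ of a general section of $k\Theta$. Then $K_B=k\Theta$. By the Lefschetz theorem and \eqref{e:cover}, $B$ has Picard number one and $H^1(\OO_B)=0$. Moreover
\[
 H^1(B,j\Theta)=\begin{cases}\CC\,w^{j-1}\eta_0&\text{if }1\le j\le k,\\0&\text{otherwise.}\end{cases}
\]
Put $\eta=w^{k-1}\eta_0\neq 0$.

\emph{Step 2: a projective bundle.} Let
\[
 0\to\OO_B(k\Theta)^{\oplus3}\to E\to\OO_B\to0
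\]
be the extension with class $(\eta,0,0)$. Let $X_0=\PP(E)$ and $\xi=\OO_{X_0}(1)$. The bundle $E$ is nef, so $\alpha\xi+\beta\Theta$ is ample for $\alpha,\beta>0$. Also $\xi+\Theta$ is globally generated, since $H^1(B,(k+1)\Theta)=0$. The subbundle gives sections $u_1,u_2,u_3$ of $\xi-k\Theta$. They generate the ideal $\mathcal I$ of a section $\Sigma\cong B$, on which $\xi$ is trivial.

Let $l\ge1$. The direct image of $\mathcal I^2(l\xi)$ on $B$ is filtered by line bundles $\OO_B(ik\Theta)$ with $i\ge2$, and its higher direct images vanish. So there is an injection
\[
 H^1(X_0,\mathcal I(l\xi))\hookrightarrow H^1(\Sigma,\mathcal I/\mathcal I^2)=H^1(B,k\Theta)^{\oplus3}.
\]
It sends the obstruction $o_l$ to extending $1\in H^0(\Sigma,l\xi)$ to $\pm l(\eta,0,0)$, the class of the first-order quotient of $\Sym^lE$. Hence $\Sigma\subset\BB(\xi)$, and $\xi$ is nef but not semiample.

Let $Y_0=\{f=0\}$ be a general member of the free linear system $|7\xi+(k-1)\Theta|$. Restriction to $H^0(\Sigma,(k-1)\Theta)$ is surjective, because $H^1(B,(ik+k-1)\Theta)=0$ for $i\ge1$. So $w^{k-1}$ occurs in $f|_\Sigma$ with a coefficient $c\ne0$, and $f|_\Sigma\cdot\eta_0=c\eta$. Consider $u_1\eta_0\in H^1(X_0,\mathcal I(\xi-(k-1)\Theta))$. The above injection sends $fu_1\eta_0\in H^1(X_0,\mathcal I(8\xi))$ to $(c\eta,0,0)$. Thus $o_8$ is a scalar multiple of $fu_1\eta_0$, and it maps to zero in $H^1(Y_0,\mathcal I\OO_{Y_0}(8\xi))$. We obtain a section $t\in H^0(Y_0,8\xi)$ which equals $1$ on $\Sigma\cap Y_0$. In particular $u_1,u_2,u_3,t$ have no common zero on $Y_0$.

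\emph{Step 3: a cover with smaller canonical class.} Seven general sections $g_0,\dots,g_6$ of $\xi+a\Theta$ define a finite map $X_0\to\PP^6$. Pull back along it the map $\PP^6\to\PP^6$ which raises the coordinates to the $a$-th power. On the resulting cover $\xi+a\Theta$, and hence $\xi-k\Theta$, is divisible by $a$, so we may take $a$-th roots of $u_1,u_2,u_3$. We get a smooth abelian cover $\pi\colon X\to X_0$, with ramification index $a$ along the simple normal crossing divisor $\{g_0\cdots g_6u_1u_2u_3=0\}$. Since $K_{X_0}=4k\Theta-4\xi$, the Hurwitz formula gives
\[
 K_X\sim_\QQ\Bigl(6-\frac{10}a\Bigr)\xi+(a^2+10a-7)\Theta .
\]
The divisor $Y=\pi^*Y_0\sim7\xi+(a^2-1)\Theta$ is ample, and smooth by Bertini's theorem. For $a\gg0$, the class $Y-\lambda K_X$ is ample. The nef class $\pi^*\xi$ is not semiample, because semiampleness descends along $\pi$. So $X$ is not a Mori dream space.

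In \eqref{e:cover} for $\pi$, the set $U_\chi$ is affine if $\mathcal L_\chi$ has monodromy around some $\{g_j=0\}$. Otherwise $U_\chi$ is a bundle over $B$ whose fiber is the product of a torus and an affine space. The local system $\mathcal L_\chi$ is nontrivial on this fiber, so it has no compactly supported cohomology. Hence $H^i(X,\QQ)=H^i(X_0,\QQ)$ for $i<6$. Thus $X$ and $Y$ are connected, with $H^1(\OO)=0$ and Picard number two.

\emph{Step 4: the Cox ring of $Y$.} Let $\widehat Y$ be the $7$-dimensional torsor associated with $\Lambda=\ZZ\Theta\oplus\ZZ\xi$. Choose sections $x_0,\dots,x_3$ of $\Theta$ with no common zero on $B$. We claim that
\[
 \varphi=(x_0,\dots,x_3;u_1,u_2,u_3,t)\colon\widehat Y\to(\CC^4\setminus0)\times(\CC^4\setminus0)
\]
is proper. Let $O$ be a discrete valuation ring with fraction field $K$, and let $y$ be a $K$-point of $\widehat Y$ whose image is an $O$-point. As $Y$ is proper, $y=(\tau_1,\tau_2)\cdot y_0$ for an $O$-point $y_0$ and some $\tau_i\in K^*$. The element $(\tau_1,\tau_2)$ multiplies the $x_i$ by $\tau_1$, the $u_i$ by $\tau_1^{-k}\tau_2$, and $t$ by $\tau_2^8$. At both $y$ and $y_0$, each group of four coordinates generates the unit ideal of $O$. So first $\tau_1$ and then $\tau_2$ is a unit, which proves the claim.

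As $\widehat Y$ is quasi-affine, $\varphi$ is finite. Normalize the closure of its image in $\CC^8$ in the function field of $\widehat Y$. This gives a normal affine variety containing $\widehat Y$ as an open set, with complement of dimension $\le4$. Its coordinate ring is therefore the Cox ring of $Y$. So $Y$ is a Mori dream space with $u(Y)\ge3$, and $X$ satisfies \eqref{e:dag} by Proposition~\ref{p:cond}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:sharp}(b)]
Let $S$ be the blowup of $\PP^2$ at three very general points of a smooth cubic, and let $\Gamma\in|-K_S|$ be the strict transform of the cubic. Then $\Pic(S)=\ZZ^4$ injects into $\Pic(\Gamma)$. Let $X_0$ be the blowup of $S\times\PP^1$ along $\Gamma\times\{0,\infty\}$, with exceptional divisor $E$. The center is the complete intersection of $D_1=\Gamma\times\PP^1$ and $D_2=S\times\{0,\infty\}$, both of which move in free linear systems. So $-K_{X_0}=D_1+D_2-E$ is globally generated. It is big, since $D_1+D_2$ is big and each $D_i-E$ is effective. Hence $X=X_0\times\PP^{n-3}$ is weak Fano, and it is a Mori dream space by \cite[Corollary~1.3.2]{BCHM}.

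Suppose that a smooth ample divisor $Y\subset X$ is a Mori dream space. Consider the projection $\pi\colon Y\to B=\PP^1\times\PP^{n-3}$, whose general fiber is a smooth connected curve $C\subset S$. Let $C^\perp\subset\Pic(Y)_\QQ$ be the hyperplane of classes of degree zero on $C$. Since $\Pic(Y)=\Pic(X)$, we have
\[
 \dim C^\perp/\pi^*\Pic(B)_\QQ=5,\qquad \dim\bigl(C^\perp\cap\Pic(S)_\QQ\bigr)=3 .
\]

We claim that $C^\perp$ is spanned by vertical divisors, that is, by prime divisors not dominating $B$. Let $G_1,\dots,G_r$ be prime divisors generating the effective cone of $Y$, let $A$ be ample, and let $D\in C^\perp$. For each $m$ the class $mD+A$ has positive degree on $C$. Hence $mD+A+\pi^*A_m\sim_\QQ\sum c_{i,m}G_i$ for some $A_m\in\Pic(B)$ and some $c_{i,m}\ge0$. Intersecting with $C$ shows that the coefficients of the non-vertical $G_i$ are bounded in $m$. Dividing by $m$ and letting $m\to\infty$ proves the claim.

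For $i=0,\infty$, let $N_i$ be the number of prime divisors of $Y$ which map onto $B_i=\{i\}\times\PP^{n-3}$. A rational function on $Y$ with vertical divisor is pulled back from $B$. So the only relations among these $N_0+N_\infty$ divisors modulo $\pi^*\Pic(B)_\QQ$ come from $\pi^*B_0$ and $\pi^*B_\infty$. Therefore $N_0+N_\infty-2\le5$, and we may assume $N_0\le3$.

Let $Y'$ be the base change of $Y$ to the local ring of $B$ at the generic point of $B_0$. By the claim, the image of $C^\perp$ in $\Pic(Y')_\QQ$ has dimension at most $N_0-1\le2$. So some nonzero $L\in\Pic(S)$ becomes trivial on $Y'$, and hence on the fiber $Y_b$ over a general point $b\in B_0$. The fiber of $X$ over $b$ contains a ruled surface over $\Gamma$. Since $Y$ is ample, $Y_b$ contains a curve which maps onto $\Gamma\subset S$. It follows that $L|_\Gamma$ is torsion, contradicting the injectivity of $\Pic(S)\to\Pic(\Gamma)$.
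\end{proof}

\end{document}
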